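# Truthful Approximation Schemes for Pair-Specific Cascade Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For cascade auctions with arbitrary advertiser–position click-through rates, the best known truthful-in-expectation mechanisms obtain half of the optimal welfare. We obtain a $1-\varepsilon$ fraction for every $\varepsilon>0$, with exact truthfulness in expectation, in time $2^{\mathrm{poly}(1/\varepsilon)}$ times a fixed polynomial. We also prove that welfare maximization is strongly NP-hard, so the dependence on $1/\varepsilon$ cannot be polynomial unless NP = RP. An approximation scheme and strong NP-hardness also hold when the order of the positions is fixed. Finally, we give a second scheme that, with overwhelming probability, stays truthful even after its random choices are revealed.

## 1. Introduction

### Model

There are $n$ advertisers, $m$ positions, a cap $K\ge1$, and a set $E\subseteq[n]\times[m]$ of edges. Each edge has a public rational click-through rate (CTR) $p_e\in(0,1]$. Pairs with CTR zero have no effect and are discarded.

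A *display* $A=(e_1,\dots,e_\ell)$ is an ordered matching with $\ell\le K$. The user stops at the first click. Hence the *reach* and the *click probability* of $e_h$ are
$$\rho_{e_h}(A)=\prod_{g<h}(1-p_{e_g}),\qquad \pi_{e_h}(A)=p_{e_h}\rho_{e_h}(A).$$
Advertiser $i$ has a private value $v_i\ge0$ per click. Write $v_e=v_i$ for $e=(i,j)$. The welfare of $A$ is $W(A)=\sum_{e\in A}v_e\pi_e(A)$.

We consider two models:

- In the **free-order model** of [1, 2], the platform chooses the order.
- In the **fixed-order model** of [3], ads must appear in increasing order of position.

In each model, OPT is the largest welfare of a display allowed in that model. A mechanism is *truthful in expectation* if truthful reporting maximizes each advertiser's expected value minus expected payment, whatever the others report. We write $|I|$ for the bit length of the input, including the rational bids.

### Best previous results

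Balseiro et al. [1] introduced the problem. They gave a $4/(1-\varepsilon)$-approximation that is not known to be monotone, and a monotone $O(\log m)$-approximation.

Jiang, Gao and Cai [2] and, independently, Liu, Liang, Zhang, He and Qian [3] gave truthful-in-expectation **2-approximations**. Liu et al. sharpen the factor to $2-(1-p_{\max})^{K-1}$ when all CTRs are at most $p_{\max}$. Their mechanism keeps the fixed order. Their factor is optimal for order-preserving rules measured against the free-order optimum.

I know of no earlier polynomial-time guarantee below 2 for general instances, even without incentives. Jiang et al. ask whether a polynomial-time monotone mechanism can beat 2. Liu et al. leave open the complexity of the fixed-order optimum.

### New results

**Theorem 1.** For every $\varepsilon\in(0,1)$ and in both models, there is a mechanism with the following properties.

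1. Its expected welfare is at least $(1-\varepsilon)\,\mathrm{OPT}$.
2. It is truthful in expectation. It charges only for clicks, at a price between zero and the reported value, so it is individually rational in every realization.
3. In the free-order model, the allocation lottery and the prices are computed exactly in deterministic time $2^{O(\varepsilon^{-9}\log(2/\varepsilon))}\,|I|^{O(1)}$. In the fixed-order model the time is larger by a factor $(m+1)^{O(\varepsilon^{-9})}$. Sampling the lottery from fair bits takes expected polynomial time.

All of this remains true if each advertiser has a separate private value $v_e\ge0$ for each of its edges.

**Theorem 2.** In both models, computing OPT is strongly NP-hard. Unless NP = RP, no randomized algorithm achieves expected welfare $(1-\varepsilon)\,\mathrm{OPT}$ in time polynomial in $|I|$ and $1/\varepsilon$, even without incentive constraints.

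Theorem 1, like [2, 3], averages incentives over the mechanism's coins. The next result removes that averaging, up to an exponentially small failure probability.

**Theorem 3.** Fix $\varepsilon\in(0,1)$, and let each advertiser have a single value per click. In both models and for every integer $\nu\ge1$, there is an efficiently samplable distribution over deterministic mechanisms such that:

1. each mechanism runs in time polynomial in $|I|$ and $\nu$;
2. the expected welfare is at least $(1-\varepsilon)\,\mathrm{OPT}$;
3. with probability at least $1-2^{-\nu}$, the mechanism drawn is truthful and individually rational on all bid profiles simultaneously.

If bipartite Exact Matching is in P, this probability can be made 1, so that the scheme is universally truthful.

Du [4] has announced that bipartite Exact Matching is in P. We do not rely on that announcement.

### Approach and credit

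For Theorem 1 we build a bid-independent family of polytopes that approximately captures an optimal display. We round any vertex of these polytopes while nearly preserving each edge's nominal click probability. Randomly omitting ads then makes the click probabilities exactly linear in the vertex, so linear programming optimizes the delivered welfare exactly.

Several ingredients come from earlier work.

- Exact optimization over a fixed set of lotteries, and scaling a relaxation to make it implementable, are from [5, 6].
- Random omission ("thinning") is from [2, 3].
- Using low-dimensional faces and cutting alternating paths are ideas from multi-budgeted matching [7, 8].
- Hashing in place of enumeration is a form of color coding [9].
- Theorem 3 follows [10] in using exact pseudopolynomial algorithms to obtain monotonicity.

## 2. Two elementary lemmas

In both models, every sublist of a display is a display.

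**Lemma 4 (truncation).** For every integer $k\ge2$ there is a display $A^\circ$ such that $W(A^\circ)\ge(1-1/k)\mathrm{OPT}$, every edge of $A^\circ$ has reach at least $1/k$, and $\sum_{e\in A^\circ}p_e\le k$.

*Proof.* Take the longest prefix of an optimal display in which all reaches are at least $1/k$. The remaining suffix is itself a display and is reached with probability below $1/k$. It therefore contributes at most $\mathrm{OPT}/k$.

If the prefix is $(e_1,\dots,e_\ell)$, then $1/k\le\rho_{e_\ell}\le\exp(-\sum_{h<\ell}p_{e_h})$. So its total CTR is at most $1+\ln k\le k$. ∎

The next lemma is a special case of the description of attainable click vectors in [3].

**Lemma 5 (thinning).** Let $A=(e_1,\dots,e_\ell)$ be a display and let $\alpha_1,\dots,\alpha_\ell\in[0,1]$. The edges of $A$ can be retained independently so that each $e_h$ is clicked with probability exactly $\alpha_h\pi_{e_h}(A)$.

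*Proof.* Put $R_h=1-\sum_{g<h}\alpha_g\pi_{e_g}(A)$. Then $R_h\ge\rho_{e_h}(A)$. Retain $e_h$ with probability $\alpha_h\rho_{e_h}(A)/R_h$, or with probability $0$ if $R_h=0$.

Suppose that the probability of no click before $e_h$ is $R_h$, as holds for $h=1$. Then $e_h$ is clicked with probability $\alpha_h\rho_{e_h}(A)p_{e_h}=\alpha_h\pi_{e_h}(A)$, and the probability of no click before $e_{h+1}$ is $R_{h+1}$. The claim follows by induction. ∎

## 3. Rounding in small independent groups

Let $H$ be a bipartite multigraph. Let $P(H)$ be the set of nonnegative edge vectors whose sum is at most 1 at each node and at most $K$ in total. By integrality of network flows, $P(H)$ is the convex hull of the matchings of size at most $K$.

An optimal vertex of a rational linear program can be found in polynomial time. So can a decomposition of a rational point of an explicitly described polytope into a convex combination of vertices [11].

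**Lemma 6.** Let $x$ be a vertex of the intersection of $P(H)$ with $B$ halfspaces. Let $\lambda$ be a distribution with mean $x$ on matchings of size at most $K$, and let $k\ge3$ be odd. In polynomial time one can find pairwise disjoint edge sets $Z_1,\dots,Z_k$ and, for each $s$, a partition of $\operatorname{supp}(x)\setminus Z_s$ into *groups*, such that:

(a) every group has at most $6k(B+1)$ edges;

(b) for any choice of one matching $M_g\in\operatorname{supp}(\lambda)$ per group $g$, the set $\bigcup_g(M_g\cap g)$ is a matching of size at most $K$.

*Proof.* Let $F=\{f:0<x_f<1\}$. Call a node *tight* if its incident $x$-values sum to 1. Call it *plain* if it is tight and meets exactly two edges of $F$.

In the graph formed by $F$, split every non-plain node into nodes of degree one. The resulting components are paths and even cycles. We call them *threads*.

*There are at most $3(B+1)$ threads.* Let $\theta$ be their number. For each thread, take the vector that alternates $+1,-1$ along it and is zero elsewhere. These $\theta$ vectors are linearly independent, and each sums to zero at every plain node.

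A tight non-plain node that meets $F$ meets at least three edges of $F$, and each of these incidences is the end of a thread. So there are at most $2\theta/3$ such nodes.

Suppose $\theta>2\theta/3+B+1$. Then some nonzero combination $d$ of our vectors also sums to zero at all these nodes, has total sum zero, and is orthogonal to the normals of the $B$ halfspaces. Both $x+\sigma d$ and $x-\sigma d$ are then feasible for small $\sigma>0$, which is impossible at a vertex. Hence $\theta\le3(B+1)$.

*The groups.* Number the edges of each thread consecutively, starting from 1. Let $Z_s$ consist of the edges whose number is congruent to $s$ modulo $k$. There are three kinds of groups.

- Each edge with $x_f=1$ is a group.
- Whenever a thread has edges of $Z_s$ numbered $a$ and $a+k$, the $k-1$ edges between them form a group, called a *run*.
- All remaining edges of $F\setminus Z_s$ form one possibly empty group, the *core*.

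Each thread contributes at most $2(k-1)$ edges to the core. This proves (a).

An edge with $x_f=1$ meets no other support edge. Every node of a run is plain, and its two support edges lie in that run or in $Z_s$. Thus different groups share no node, and the union in (b) is a matching.

Every $M\in\operatorname{supp}(\lambda)$ lies in $\operatorname{supp}(x)$, contains all edges with $x_f=1$, and covers all tight nodes. So $M$ alternates along each run and contains exactly $(k-1)/2$ of its edges. Therefore $|M\cap g|$ does not depend on $M$ unless $g$ is the core. It follows that the union in (b) has size $|M_{\rm core}\setminus Z_s|\le K$. ∎

## 4. Proof of Theorem 1

We allow arbitrary edge values $v_e\ge0$. Let $k$ be the least odd integer with $k\ge6/\varepsilon$, so $k\ge7$. Set
$$\gamma=k^{-3},\quad B=2k^4,\quad \delta=\frac1{18k^8},\quad L=\frac k\delta=18k^9,\quad Q=kL,\quad \eta=\frac1{k^2L}.$$
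Call an edge *light* if $p_e\le\delta$, and *heavy* otherwise. The parameters satisfy
$$6k(B+1)\,\delta\le\gamma.\tag{1}$$

Fix an explicit family of $O(n^2)$ functions $\varphi:[n]\to[Q]$ in which any two distinct advertisers collide under at most a $1/Q$ fraction of the functions. The Carter–Wegman family [12] has this property. We call $\varphi(i)$ the *bucket* of advertiser $i$.

### 4.1 Templates

A *template* $\tau$ consists of:

- a function $\varphi$ from the family;
- stages $t=1,\dots,T$, where $T\le2L+B$, each marked light or heavy;
- a *class* $b_t\in[B]$ for each stage, with $b_1\le\dots\le b_T$;
- for each heavy stage, a bucket $\beta_t\in[Q]$ and a bound $c_t\in\{\eta,2\eta,\dots,1\}$;
- in the fixed-order model only, cut points $0=j_0\le j_1\le\dots\le j_T\le m$.

There are at most $n^2\,2^{O(k^9\log k)}$ templates in the free-order model. The cut points multiply this by $(m+1)^{O(k^9)}$.

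A bucket is *reserved* if it equals some $\beta_t$. For $e=(i,j)$, the pair $(e,t)$ is an *option* in either of two cases:

- $t$ is light, $e$ is light, and $\varphi(i)$ is not reserved;
- $t$ is heavy, $\varphi(i)=\beta_t$, and $p_e\le c_t$.

In the fixed-order model we also require $j_{t-1}<j\le j_t$.

Form a bipartite multigraph $H_\tau$ with one edge per option, joining its advertiser to its position. Then merge the advertisers of each reserved bucket into a single node. Order the options by stage, then by position, then by advertiser.

In this order, every matching of $H_\tau$ of size at most $K$ is a valid display. Because of the merging, it contains at most one option from each heavy stage.

Let $P_\tau$ be the set of $x\in P(H_\tau)$ satisfying the $B$ constraints
$$\sum_{\text{options }(e,t):\ t\text{ light},\ b_t=b}p_e\,x_{e,t}\le\gamma\qquad(b\in[B]).\tag{2}$$
Define
$$C_t=\prod_{u<t,\ u\text{ heavy}}(1-c_u),\qquad r_t=(1-\gamma)^{b_t}C_t,$$
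$$q_e(\tau,x)=\Bigl(1-\frac1k\Bigr)^2p_e\sum_{t}r_t\,x_{e,t},$$
where $x_{e,t}=0$ if $(e,t)$ is not an option. The number $r_t$ is the nominal reach of stage $t$. None of these objects depends on the bids.

### 4.2 Every vertex can be implemented exactly

**Lemma 7.** Given $\tau$ and a vertex $x$ of $P_\tau$, one can compute, in time polynomial in $|I|$ and $k$, a lottery over displays under which every edge $e$ is clicked with probability exactly $q_e(\tau,x)$.

*Proof.* Compute a distribution $\lambda$ on matchings of size at most $K$ that has mean $x$ and polynomial support. Apply Lemma 6. Choose $s\in[k]$ uniformly, draw $M_g\sim\lambda$ independently for each group, and let $A=\bigcup_g(M_g\cap g)$. This is a valid display.

For an option $f=(e,t)$, let $y_f$ be the probability that $f$ lies in $A$ and is clicked. We claim that
$$y_f\ge(1-1/k)^2\,p_e\,r_t\,x_f.\tag{3}$$

Assume $x_f>0$ and condition on a value of $s$ with $f\notin Z_s$. Let $g_0$ be the group of $f$. For each group $g$, let $Y_g$ be the total CTR of the light-stage options in $M_g\cap g$ that precede $f$. By (1), $0\le Y_g\le\gamma$.

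Put $\mu_g=\mathbb E\,Y_g$. All options preceding $f$ have class at most $b_t$, so (2) gives $\sum_g\mu_g\le b_t\gamma$.

When $f\in A$, the heavy-stage options before it contribute a factor of at least $C_t$ to its reach. The light-stage options of group $g$ contribute a factor of at least $1-Y_g$. The groups are independent, and $1-Y_{g_0}\ge1-\gamma$. So the conditional click probability of $f$ is at least
$$x_f\,p_e\,C_t\,(1-\gamma)\prod_{g\ne g_0}(1-\mu_g).$$
For $0\le\mu\le\gamma$, Bernoulli's inequality gives $1-\mu\ge(1-\gamma)^{\mu/\gamma}$. The product is therefore at least $(1-\gamma)^{b_t}$. Since $\Pr[f\notin Z_s]\ge1-1/k$ and $\gamma\le1/k$, inequality (3) follows.

Next, $y_f$ can be computed exactly. For a matching $M$, let $U_g(M)$ be the product of $1-p_{e'}$ over the options $(e',t')\in M\cap g$ that precede $f$. By independence, for $x_f>0$,
$$y_f=\frac{p_e}{k}\sum_{s:\,f\notin Z_s}\ \mathbb E_{M\sim\lambda}\bigl[\mathbf 1_{f\in M}\,U_{g_0}(M)\bigr]\prod_{g\ne g_0}\mathbb E_{M\sim\lambda}\,U_g(M),$$
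where each summand uses the groups for that $s$. This is a rational number computable in polynomial time.

Finally, set $\alpha_f=(1-1/k)^2p_er_tx_f/y_f$, or $\alpha_f=0$ if $y_f=0$. By (3), $\alpha_f\in[0,1]$. After drawing $A$, thin it by Lemma 5 with these factors. Option $f$ is then clicked with probability exactly $\alpha_fy_f=(1-1/k)^2p_er_tx_f$. Summing over $t$ gives $q_e(\tau,x)$. ∎

### 4.3 Some template is nearly optimal

**Lemma 8.** For all $v\ge0$ there are a template $\tau$ and a point $x\in P_\tau$ with
$$\sum_ev_e\,q_e(\tau,x)\ge(1-1/k)^6\,\mathrm{OPT}.$$

*Proof.* Take $A^\circ$ from Lemma 4. It has at most $k/\delta=L$ heavy edges.

*Classes and stages.* Split $A^\circ$ into consecutive classes. Start a new class whenever the next edge is light and would raise the total light CTR of the current class above $\gamma$. Every class except the last then has light CTR above $\gamma-\delta\ge3\gamma/4$. So there are at most $1+4k^4/3\le B$ classes.

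Make each heavy edge a heavy stage, with $c_t$ equal to its CTR rounded up to a multiple of $\eta$. Make each maximal stretch of light edges within a class a light stage. This gives at most $L$ heavy stages and $L+B$ light stages. In the fixed-order model, let $j_t$ be the last position used in stage $t$.

*Nominal reach.* Let $e$ be an edge of stage $t$, and put $b=b_t$. Write $p_u$ for the CTR of the edge in heavy stage $u$. Then
$$\rho_e(A^\circ)\le\exp\bigl(-(b-1)(\gamma-\delta)\bigr)\prod_{u<t,\ u\text{ heavy}}(1-p_u).$$
We compare the two factors with those of $r_t$. Using $1-\gamma\ge\exp(-\gamma-\gamma^2)$,
$$\frac{(1-\gamma)^b}{\exp(-(b-1)(\gamma-\delta))}\ge\exp(-\gamma-B\gamma^2-B\delta)\ge1-\frac4{k^2}\ge1-\frac1k.$$
For a heavy stage $u<t$ we have $1-p_u\ge\rho_e(A^\circ)\ge1/k$. Hence $1-c_u\ge1-p_u-\eta\ge(1-k\eta)(1-p_u)$. Since $(1-k\eta)^L\ge1-1/k$, we obtain
$$r_t\ge(1-1/k)^2\rho_e(A^\circ).\tag{4}$$

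*Buckets.* Choose $\varphi$ uniformly from the family, and let $\beta_t$ be the bucket of the advertiser in heavy stage $t$. Call an edge of $A^\circ$ *spoiled* if its advertiser shares a bucket with the advertiser of some other edge of $A^\circ$ that is heavy.

Each edge is spoiled with probability at most $L/Q=1/k$. So we can fix $\varphi$ with
$$\sum_{e\text{ unspoiled}}v_e\pi_e(A^\circ)\ge(1-1/k)\,W(A^\circ)\ge(1-1/k)^2\,\mathrm{OPT}.\tag{5}$$
Unspoiled light edges avoid the reserved buckets, and unspoiled heavy edges have distinct buckets. Thus the unspoiled edges, paired with their stages, form a matching of $H_\tau$ of size at most $K$ that satisfies (2).

Let $x$ be its incidence vector. Combining (4), (5) and the definition of $q$ proves the lemma. ∎

### 4.4 The mechanism

Let $\mathcal R$ be the finite, bid-independent set of vectors $q(\tau,x)$, where $\tau$ is a template and $x$ is a vertex of $P_\tau$. Define
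$$\Phi(v)=\max_{q\in\mathcal R}\sum_ev_eq_e .$$
Since $q(\tau,x)$ is linear in $x$, one linear program per template finds an exact maximizer.

Given reports $v$, the mechanism finds a maximizer $q^*$ and implements it by Lemma 7. Let $a_i=\sum_{e\ni i}v_eq^*_e$, and define the pivot payment
$$\mathrm{pay}_i=\Phi(0,v_{-i})-\sum_{h\ne i}a_h .$$
We have $\sum_{h\ne i}a_h\le\Phi(0,v_{-i})\le\Phi(v)=\sum_ha_h$, and therefore $0\le\mathrm{pay}_i\le a_i$.

When an edge $e$ of advertiser $i$ is clicked, charge $v_e\cdot\mathrm{pay}_i/a_i$, or nothing if $a_i=0$. This price lies in $[0,v_e]$, and the expected charge is $\mathrm{pay}_i$.

If the true values of advertiser $i$ are $v'_e$, its expected utility is
$$\sum_{e\ni i}v'_eq_e^*+\sum_{e\not\ni i}v_eq^*_e-\Phi(0,v_{-i}).$$
The last term does not depend on its report. A truthful report makes $q^*$ maximize the first two terms over $\mathcal R$. So the mechanism is truthful in expectation.

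By Lemma 8, the expected welfare is $\Phi(v)\ge(1-6/k)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}$. The mechanism evaluates $\Phi$ a total of $n+1$ times, which gives the stated running time. Sampling uses polynomially many draws with rational probabilities of polynomial bit length, each exact in expected polynomial time by rejection sampling. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

We reduce from unweighted Max-Cut, which is NP-hard [13]. Take a graph with $D\ge1$ edges and no isolated vertices. Put $N=8D$, $\xi=N^{-5}$ and $y=1+\xi$.

### 5.1 A gadget for both models

For each graph edge $\{a,b\}$, write down the eight signed vertices
$$(a,+),\ (b,+),\ (a,-),\ (b,-),\ (a,-),\ (b,-),\ (a,+),\ (b,+).$$
Concatenate these lists into $(u_1,\sigma_1),\dots,(u_N,\sigma_N)$, and call the indices $h\in[N]$ *slots*. For a $\pm1$ labelling $z$ of the graph's vertices, put
$$s_h=\sum_{g\le h}\sigma_gz_{u_g},\qquad \Psi(z)=\sum_{h=1}^Ny^{s_h}.$$
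On the eight slots of $\{a,b\}$, the values of $s_h$ are
$$z_a,\quad z_a+z_b,\quad z_b,\quad 0,\quad -z_a,\quad -z_a-z_b,\quad -z_b,\quad 0.$$
Consequently
$$\Psi(z)=D\,(2y+2y^{-1}+4)+(y-y^{-1})^2\cdot\#\{\text{edges not cut by }z\}.\tag{6}$$
So the minimizers of $\Psi$ are exactly the maximum cuts. Every other labelling is worse by at least $(y-y^{-1})^2\ge N^{-10}$.

For each vertex $a$, take the slots with $u_h=a$ and equally many new nodes, called *connectors*. Join them in a cycle that alternates between slots and connectors. Label the edges of this cycle alternately $+1$ and $-1$.

The perfect matchings of the union of these cycles correspond to the labellings $z$: the cycle of $a$ uses its edges labelled $z_a$.

Each slot will receive a *baseline* CTR $\bar p_h\in[1/(8N),1/2]$. The edge at slot $h$ with label $\omega$ gets the CTR $p$ defined by
$$1-p=(1-\bar p_h)\,y^{\sigma_h\omega}.$$
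Thus $|p-\bar p_h|\le\xi$ and $0<p<1$.

The welfare of a display is affine in each single CTR $p_e$. The slope is $\rho_e(v_e-W')$, where $W'$ is the welfare of the later ads displayed alone. Its absolute value is at most $v_{\max}=\max_iv_i$. Hence:

(∗) Replacing all CTRs by their baselines changes the welfare of any display by at most $N\xi\,v_{\max}$.

### 5.2 Free order

Let the slots be the advertisers and the connectors be the positions, and let $K=N$. Set
$$\bar p_h=\frac1{h+1},\qquad v_h=\sum_{g=h}^N(g+1)\le N^2 .$$
Exchanging adjacent ads shows that decreasing order of value is optimal for any matching. Here that is the order of the indices.

Let $R_h$ be the product of $1-p$ over the matched advertisers among $1,\dots,h$, with $R_0=1$. The welfare is
$$\sum_hv_h(R_{h-1}-R_h)=v_1-\sum_{h=1}^N(h+1)R_h.$$
For the perfect matching of $z$ we have $R_h=y^{s_h}/(h+1)$. Its welfare is therefore $v_1-\Psi(z)$.

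At the baseline CTRs, every term $(h+1)R_h$ is at least 1, with equality for a perfect matching. If some advertiser is unmatched, the last term is at least $1+1/N$. By (∗), at the actual CTRs every non-perfect matching is worse than every perfect one by at least $1/N-2/N^2\ge N^{-10}$.

Since $\mathrm{OPT}\le N^2$, this bound and (6) give:

(∗∗) Every display with welfare above $(1-N^{-12})\mathrm{OPT}$ is a perfect matching that encodes a maximum cut.

### 5.3 Fixed order

Use positions $1,\dots,2N$ and $K=2N$. Position $j$ has baseline CTR $1/(8N-j+1)$. Slot $h$ is position $2h-1$, and the connectors are advertisers of value 2. Position $2h$ has a single edge, with its baseline CTR, to a new advertiser of value 1.

In the perfect matching of $z$, position $2h$ is clicked with probability $y^{s_h}/(8N)$. The probability of no click is $\frac34y^{s_N}=\frac34$. The welfare is twice the total click probability minus the click probability of the even positions, namely
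$$\frac12-\frac{\Psi(z)}{8N}.$$

At the baseline CTRs, welfare depends only on the set of occupied positions. For any such set the total click probability is at most $1/4$, so the welfare is at most $1/2$. Occupying one more position therefore raises the welfare by
$$p_e\,\rho_e\,(v_e-W')\ge\frac1{8N}\cdot\frac34\cdot\frac12=\frac3{64N}.$$
By (∗), at the actual CTRs every non-perfect matching is worse than every perfect one by at least $3/(64N)-4N^{-4}\ge N^{-12}$.

By (6), a perfect matching that encodes a non-maximum cut loses at least $N^{-10}/(8N)\ge N^{-12}$. Since $\mathrm{OPT}\le1/2$, statement (∗∗) holds here too.

### 5.4 Conclusion

In both constructions, all numerators and denominators are polynomially bounded in $N$, and OPT determines the size of the maximum cut. This proves strong NP-hardness.

Now suppose an algorithm achieves expected welfare $(1-\varepsilon)\mathrm{OPT}$ with $\varepsilon=N^{-12}/2$. By Markov's inequality and (∗∗), it finds a maximum cut with probability at least $1/2$. If it runs in time polynomial in $|I|$ and $1/\varepsilon$, then NP = RP. ∎

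## 6. Proof of Theorem 3

We use two known results.

- **Myerson [14].** Suppose that, in a deterministic allocation rule, each advertiser's click probability $\pi_i$ is nondecreasing in its bid. Then the payments $v_i\pi_i(v)-\int_0^{v_i}\pi_i(z,v_{-i})\,dz$ make the rule truthful and individually rational.
- **Mulmuley–Vazirani–Vazirani [15].** Exact Matching asks whether a graph with red and blue edges has a perfect matching with a given number of red edges. It has a randomized polynomial-time algorithm.

The idea is to optimize an integer score that is a nondecreasing function of each advertiser's *true* click probability.

This section uses new parameters. Put
$$k=\lceil8/\varepsilon\rceil,\quad \Delta=\frac1{4k^3},\quad \gamma=\frac1{16k^4},\quad B=\frac{3k}\gamma,\quad \zeta=1+\frac1{k^2},\quad \Lambda=k\lceil\log_2(nk)\rceil .$$
Before seeing the bids, draw $s_1,\dots,s_n\in\{0,\dots,k-1\}$ and $\theta\in\{0,\dots,\Lambda-1\}$ uniformly and independently.

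For $z>0$, let $G_i(z)$ be the largest number of the form $\zeta^{s_i+kl}$, with $l\in\mathbb Z$, that is at most $z$. Put $G_i(0)=0$. Then $G_i$ is nondecreasing and $(1-1/k)z\le G_i(z)\le z$.

### 6.1 Safe layouts

Let $\hat p_e$ be $p_e$ rounded up to a multiple of $\gamma/n$. A *signature* is a list $(n_b,m_b)_{b\in[B]}$ such that:

- the $n_b$ are nonnegative integers with sum at most $\min(K,n)$;
- each $m_b\in[0,1]$ is a multiple of $\gamma/n$;
- $m_b\le\gamma$ unless $n_b=1$.

A *layout* is a signature together with a matching partitioned into blocks $1,\dots,B$, where block $b$ has $n_b$ edges and $\hat p$-sum $m_b$. In the fixed-order model, the signature also contains cut points as in Section 4.1, and block $b$ must use the $b$th interval of positions. A layout is displayed by block, then by position.

Put $r_b=\prod_{c<b}(1-m_c)$. Every edge $e$ in block $b$ satisfies
$$|\rho_e-r_b|\le\gamma+\gamma+B\gamma^2\le\Delta.\tag{7}$$
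To see this, note that errors add in a product of numbers from $[0,1]$. Replacing $p$ by $\hat p$ costs at most $\gamma$. Ignoring the earlier edges of block $b$ costs at most $\gamma$. Replacing the product $\prod(1-\hat p)$ of an earlier block $c$ by $1-m_c$ costs nothing if $n_c=1$, and at most $\gamma^2$ otherwise.

Call $e=(i,j)$ *safe in block $b$* if $r_b>\Delta$ and
$$G_i\bigl(p_e(r_b-\Delta)\bigr)=G_i\bigl(p_e(r_b+\Delta)\bigr).$$
A layout is *safe* if all its edges are safe in their blocks. Let $p_i^{\max}$ be the largest CTR of advertiser $i$; advertisers without edges are discarded. Define
$$S_i(X)=\bigl\lfloor nk\,G_i(\pi_i(X))/p_i^{\max}\bigr\rfloor\in\{0,\dots,nk\}.$$
This is a nondecreasing function of $\pi_i(X)$. If $X$ is safe and matches $i$ by $e$ in block $b$, then (7) gives $G_i(\pi_i(X))=G_i(p_er_b)$. So $S_i(X)$ is determined by $e$, $b$ and the signature.

### 6.2 The rule and its monotonicity

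Put $w_i=v_ip_i^{\max}$ and $w=\max_iw_i$, so $w\le\mathrm{OPT}$. If $w=0$, show nothing. Otherwise, let the *unit* $u$ be the largest number of the form $2^{\theta+\Lambda l}$, with $l\in\mathbb Z$, that is at most $w$. Put $V_i=\lfloor w_i/u\rfloor<2^\Lambda$.

1. If exactly one $V_i$ is positive, show that advertiser alone on its best edge.
2. Otherwise, show the safe layout maximizing $F(X)=\sum_iV_iS_i(X)$. Break ties by a fixed order on signatures, and then by the lexicographically least incidence vector of (edge, block) pairs.

Fix all bids except that of $i$. If the others all bid zero, monotonicity is clear. Otherwise, let $u_0$ be the unit computed from the others alone.

If $w_i\ge2^\Lambda u_0$, the unit exceeds every other $w_h$. Then $i$ is shown alone and receives its largest possible click probability.

If $w_i<2^\Lambda u_0$, the unit is $u_0$, the vector $V_{-i}$ is fixed and nonzero, and $V_i$ is nondecreasing in $v_i$. Case 1 can occur only when $V_i=0$, and then $i$ receives nothing.

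It remains to compare layouts $X\ne X'$ chosen in case 2 at values $V_i<V_i'$. Each is optimal for its own objective. The two optimality inequalities cannot both be equalities, because ties are broken in a fixed order. Adding them gives
$$(V_i'-V_i)\bigl(S_i(X')-S_i(X)\bigr)>0,$$
and hence $\pi_i(X')>\pi_i(X)$.

So the rule is monotone for every outcome of the random choices. Moreover, $\pi_i$ is a step function of $v_i$ with at most $2^\Lambda+1$ steps at known locations. Myerson's payments therefore need only polynomially many evaluations of the rule.

### 6.3 Welfare

Split $A^\circ$ from Lemma 4 greedily into consecutive blocks, each a single edge or of $\hat p$-sum at most $\gamma$. Any two consecutive blocks have total $\hat p$-sum above $\gamma$. So there are at most $2(k+\gamma)/\gamma+1\le B$ blocks.

For $b=1,2,\dots$ in turn, compute $r_b$ from the surviving edges of the earlier blocks, and delete the edges of block $b$ that are unsafe. The result is a safe layout $X^*$.

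Consider $e=(i,j)$ in block $b$. Apply (7) to the layout formed by the earlier survivors and $e$. This gives $r_b\ge1/k-\Delta$, so
$$\frac{r_b+\Delta}{r_b-\Delta}\le1+4k\Delta=\zeta.$$
Hence the interval $\bigl(p_e(r_b-\Delta),\,p_e(r_b+\Delta)\bigr]$ contains at most one power of $\zeta$. Advertiser $i$ does not occur in an earlier block, so $r_b$ is independent of $s_i$. Therefore $e$ is deleted with probability at most $1/k$.

If $e$ survives, its reach in $X^*$ is at least $(1-\gamma)\rho_e(A^\circ)$. Thus $\mathbb E\,W(X^*)\ge(1-1/k)^3\,\mathrm{OPT}$.

For every layout, the definitions of $V_i$ and $S_i$ give
$$v_iG_i(\pi_i)-u-\frac{w_i}{nk}\ \le\ \frac u{nk}V_iS_i\ \le\ v_i\pi_i .$$
In case 2, the chosen layout $X$ has $F(X)\ge F(X^*)$, so
$$W(X)\ge(1-1/k)\,W(X^*)-nu-w/k.$$
The same inequality holds in case 1, where $W(X)=w$ and $\mathrm{OPT}\le\sum_iw_i\le w+nu$.

The integer $\lfloor\log_2(w/u)\rfloor$ is uniform on $\{0,\dots,\Lambda-1\}$ and independent of $X^*$. So $nu\le w/k$ with probability at least $1-1/k$. The expected welfare is therefore at least
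$$\Bigl(1-\frac1k\Bigr)\Bigl(\bigl(1-\tfrac1k\bigr)^4-\frac2k\Bigr)\mathrm{OPT}\ge\Bigl(1-\frac7k\Bigr)\mathrm{OPT}.$$

### 6.4 Computation

For fixed $k$ there are polynomially many signatures and possible values of $F$. Fix one of each. We must decide whether the multigraph of allowed safe (edge, block) pairs has a matching with $2B+1$ prescribed sums: the counts $n_b$, the integers $nm_b/\gamma$, and $F$.

Each of these is a sum of polynomially bounded nonnegative integer edge weights. Encode them as the digits of a single weight, in a base exceeding all targets and all possible sums. This weight is still polynomially bounded.

Add $m$ dummy advertisers and $n$ dummy positions, and join each dummy by weight-zero edges to every node on the other side. Every matching now extends to a perfect matching of the same weight.

Replace each edge of weight $a$ by a path of $2a+3$ edges, with exactly $a$ of its odd-numbered edges red and all other edges blue. A perfect matching uses either all the odd-numbered edges or all the even-numbered edges of such a path. Our question has thus become an instance of bipartite Exact Matching.

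These queries find the optimal value of $F$ and the first optimal signature. Next, delete the (edge, block) pairs in order whenever the answer remains yes. This finds the lexicographically least optimal layout. A deterministic polynomial-time algorithm for bipartite Exact Matching therefore gives a universally truthful scheme.

Unconditionally, we use [15]. Once $s_1,\dots,s_n$ and $\theta$ are fixed, the optimizer sees the bids only through $V$, which has at most $2^{n\Lambda}$ possible values. So the correct executions on all bid profiles together involve at most $2^{n\Lambda}\,\mathrm{poly}(n,m)$ distinct queries.

Amplify the randomized test, and use one random string, drawn in advance, for every query. By a union bound, polynomially many repetitions make all these answers correct with probability at least $1-\min(2^{-\nu},1/k)$. On that event, the deterministic mechanism agrees with the monotone rule and its payments on every bid profile.

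Otherwise the procedure still runs in polynomial time, and we show nothing if its output is not a valid display. The expected welfare is at least $(1-8/k)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}$. ∎

## 7. Concluding remarks

In both models, the problem has a truthful-in-expectation approximation scheme and, unless NP = RP, no fully polynomial scheme. The dependence on $\varepsilon$ has not been optimized and is far too large for practical use. Whether a deterministic truthful approximation scheme exists is left open.
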